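\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\sign}{\operatorname{Sign}}
\newcommand{\ob}{\overline\beta}
\newcommand{\ub}{\underline\beta}
\newcommand{\oO}{\overline\Omega}

\begin{document}

\title[$L^1$-Theory with rough drift]
{$L^1$-Theory for Hele-Shaw and Stefan flows with rough drift:
a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the velocity fields $V$ for which weak solutions of the Hele-Shaw flow
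$\partial_tu-\Delta p+\nabla\cdot(uV)=f$, $u\in\sign(p)$, with mixed Dirichlet--Neumann
conditions in a Lipschitz domain, obey the $L^1$-comparison principle. Among square
integrable fields whose divergence has an integrable lower bound, they are exactly those
for which the underlying linear transport problem has a unique bounded solution. No
differentiability of $V$ is assumed. The same holds for the two-phase Stefan problem, and
the linear condition is sufficient for every piecewise regular monotone graph. The proof
uses neither commutators nor doubling of variables: we split the solution along the arcs
of the graph and show that the resulting production measures are mutually singular.
For $BV$ fields with integrable divergence, we then prove uniqueness of bounded weak
solutions for an arbitrary maximal monotone graph, without any entropy condition.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

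\subsection{Introduction and main contributions}

Let $\Omega\subset\R^N$ be a bounded domain and let $\beta$ be a maximal monotone graph
in $\R\times\R$ with $0\in\beta(0)$. We study weak solutions of
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
\partial_tu-\Delta p+\nabla\cdot(u\,V)=f,\qquad u\in\beta(p)\quad
   &\text{in }Q:=(0,T)\times\Omega,\\[3pt]
p=0&\text{on }(0,T)\times\Gamma_D,\\[3pt]
(\nabla p-u\,V)\cdot\nu=0&\text{on }(0,T)\times\Gamma_N,\\[3pt]
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
For $\beta=\sign$ this is the Hele-Shaw flow with linear drift. Its nonnegative solutions
describe a crowd with desired velocity $V$ whose density cannot exceed $1$, in a room
with walls $\Gamma_N$ and exits $\Gamma_D$ (cf.\ \cite{MRS}). For
$\beta(p)=\sign(p)+a_+p^+-a_-p^-$ it is the two-phase Stefan problem with convection.

Where $p$ vanishes, both problems reduce to the continuity equation. So they can be
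well posed only if that equation is. Igbida \cite{Ig} developed an $L^1$-theory of the
Hele-Shaw flow for $V\in W^{1,2}$ with bounded divergence, and asked which of the rougher
fields of the linear theory could be allowed. The difficulty is that the pressure deposits
mass on the free boundary. This is typically a negligible set, while the linear theory
only describes almost every trajectory.

Our main result (Theorem \ref{main}) is that the linear obstruction is the only one.
Suppose for instance that $V\in L^2(Q)^N$ has divergence bounded from below and does not
push against the walls. Then the following statements are equivalent for the Hele-Shaw
flow, and likewise for the Stefan problem:
\begin{itemize}
\item the continuity equation with zero data has only the trivial bounded solution;
\item the density $u$ of a weak solution of \eqref{pde} is unique, whatever the data;
\item weak solutions satisfy the $L^1$-comparison and contraction principles.
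\end{itemize}
Thus every uniqueness theorem for bounded solutions of the continuity equation, for such
a field, is also one for these free boundary problems, regardless of how it was proved.
This applies to fields with integrable vorticity and to generic divergence-free fields
in $L^2$. For stationary incompressible planar drifts it gives a geometric
characterization of uniqueness (Corollary \ref{cor}).

Our second result (Theorem \ref{general}) removes every restriction on $\beta$. If $V$
has bounded variation and integrable divergence, and satisfies the boundary conditions of
\cite{Ig} in a smooth domain, then bounded weak solutions satisfy the comparison
principle for an arbitrary maximal monotone graph. The graph may have flat parts, a
Cantor part and a dense set of jumps.

\subsection{Motivation and related works}

Uniqueness for the Hele-Shaw flow with drift has been approached by three methods.
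Di Marino and M\'esz\'aros \cite{DM} use the Wasserstein distance, for one-sided
Lipschitz fields in convex domains. David and Schmidtchen \cite{DS} use duality, for
regular potential fields. Igbida \cite{Ig} combines the DiPerna--Lions commutator
estimate \cite{DL} with doubling of variables; see \cite{IKM} for reaction terms and
\cite{Ig2} for the porous medium equation. Each method needs some control of the
derivatives of $V$.

For general graphs, weak solutions are known to be unique when the convective flux is a
regular enough function of $p$ (cf.\ \cite{AL,Ot}). When it jumps, as it does here, the
theory of Carrillo \cite{Ca} and its extension to Sobolev coefficients \cite{KR} deal
with entropy solutions, and the Neumann condition is a separate difficulty
(cf.\ \cite{AB}). Whether a linear drift makes the entropy condition superfluous is asked
in \cite{DM} and in \cite{Ig}. Uniqueness for a general $\beta$, even a continuous one,
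is still listed as open in \cite[Remark 2]{EIKM}. Theorem \ref{general} answers this
question for bounded solutions, in a class of drifts containing that of \cite{Ig}.

On the linear side, uniqueness is known well beyond Sobolev fields
(cf.\ \cite{Am,ABC,CNSS,BB} and the survey \cite{AC}), and it fails for some bounded
divergence-free fields \cite{De}.

Several of our tools are borrowed. The Hahn--Banach argument that turns linear uniqueness
into an approximation property is in the spirit of Bouchut and Crippa \cite{BC}. A chain
rule for the continuity equation with a measure source was obtained by Bianchini and
Bonicatto \cite{BB} under a structural condition on the trajectories. Lemma \ref{lchain}
extends \cite[Lemma 1]{Ig} through the convexity argument of Alt and Luckhaus \cite{AL}.
The model for our treatment of measures is Kato's inequality in the form of Brezis and
Ponce \cite{BP}. The new step is the mutual singularity argument of
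Proposition \ref{pkato}. The proof of Theorem \ref{general} combines our linear lemma
with Carrillo's doubling argument and with Ambrosio's optimization of the mollifier
\cite{Am}.

\subsection{Plan of the paper}

The assumptions and the notion of solution are given below. Section \ref{scomp} contains
the necessary and sufficient condition and its applications. Section \ref{sgen} deals
with arbitrary graphs, and Section \ref{sex} with existence and stability. Section
\ref{sext} gives a counterexample, some extensions and the cases left open. The doubling
of variables needed in Section \ref{sgen} is carried out in the Appendix.

\subsection{Preliminaries, remarks and main assumptions}

The set $\Omega$ is bounded, open, connected and Lipschitz. The part
$\Gamma_D\subset\partial\Omega$ is closed and may be empty. We put
$\Gamma_N=\partial\Omega\setminus\Gamma_D$, $\Sigma_D=[0,T)\times\Gamma_D$ and
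$d=\operatorname{dist}(\cdot,\partial\Omega)$. The space $H^1_D$ is the closure in
$H^1(\Omega)$ of the Lipschitz functions vanishing on $\Gamma_D$.

Let $\T$ be the space of Lipschitz functions with compact support in $[0,T)\times\oO$.
Let $\T_D$ consist of those vanishing on $\Sigma_D$, and $\T_0$ of those vanishing near
$t=0$. For $v\in L^\infty(Q)$ and $r\in L^2(0,T;H^1(\Omega))$ we write
\[
\dot\varphi:=\partial_t\varphi+V\cdot\nabla\varphi,\qquad
\langle\LL(v,r),\varphi\rangle:=\iint_Q\big(\nabla r\cdot\nabla\varphi-v\,\dot\varphi\big).
\]
Our standing assumption is that $V\in L^2(Q)^N$ and that, for some $0\le c\in L^1(Q)$,
\begin{equation}\label{HV}\tag{H}
\iint_QV\cdot\nabla\xi\le\iint_Qc\,\xi
\qquad\text{for any }0\le\xi\in L^2(0,T;H^1_D)\cap L^\infty(Q).
\end{equation}
This is the weak form of $\nabla\cdot V\ge-c$ in $Q$ and $V\cdot\nu\le0$ on the walls.
The linear uniqueness property is
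\begin{equation}\label{U}\tag{U}
w\in L^\infty(Q),\quad\iint_Qw\,(\dot\varphi-c\,\varphi)=0\ \text{ for any }\varphi\in\T_D
\quad\Longrightarrow\quad w=0.
\end{equation}

\begin{remark}
Condition \eqref{U} concerns the equation $\partial_tw+\nabla\cdot(wV)+cw=0$ with
$w(0)=0$, no flux through $\Gamma_N$ and no condition on $\Gamma_D$. If $c$ depends only
on $t$, the factor $\exp(\int_0^tc)$ removes the last term, and \eqref{U} is uniqueness
for the continuity equation itself.
\end{remark}

\begin{definition}[Notion of solution]
Let $f\in L^1(Q)$ and $u_0\in L^\infty(\Omega)$. A weak solution of \eqref{pde} is a
couple $(u,p)\in L^\infty(Q)\times L^2(0,T;H^1_D)$ such that $u\in\beta(p)$ a.e.\ and
\begin{equation}\label{weak}
\langle\LL(u,p),\varphi\rangle=\iint_Qf\varphi+\int_\Omega u_0\,\varphi(0)
\qquad\text{for any }\varphi\in\T_D.
\end{equation}
We say that the \emph{$L^1$-comparison principle} holds if, for any two weak solutions
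$(u_i,p_i)$ with data $(f_i,u_{0i})$, there is a measurable
$\kappa\in\sign^+(u_1-u_2)$ such that, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{comp}
\int_\Omega(u_1-u_2)^+(t)\le\int_\Omega(u_{01}-u_{02})^+
+\int_0^t\!\!\int_\Omega\kappa\,(f_1-f_2).
\end{equation}
Here $\sign^+$ is the Heaviside graph.
\end{definition}

Inequality \eqref{comp} gives $L^1$-contraction, order preservation and uniqueness of
$u$. Then \eqref{weak} determines $\nabla p$, and also $p$ if $\Gamma_D$ has positive
measure. No continuity in time is assumed. Note that \eqref{weak} implies
$\frac1h\int_0^hu\,dt\rightharpoonup u_0$ as $h\to0$.

\begin{definition}
The graph $\beta=\{(s,k):k\in\beta(s)\}$ is \emph{piecewise regular} if its part in each
strip $\{|k|\le M\}$ is a finite union of vertical segments, of horizontal segments or
half-lines, and of \emph{oblique arcs} $\{(\Phi(k),k):k_0\le k\le k_1\}$ with
$\Phi\in C^{1,1}([k_0,k_1])$ and $\min\Phi'>0$.
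\end{definition}

Since solutions are bounded, we may truncate $\beta$ at a large height. So in the proofs
$\beta$ is bounded and defined on all of $\R$, and we write $\beta(s)=[\ub(s),\ob(s)]$.
We also use
\[
H_\eps(r):=\min(r^+/\eps,1),\qquad \psi^h(t):=\frac1h\int_t^{t+h}\psi(\tau)\,d\tau,
\]
where $\psi$ is extended by $0$ for $t>T$. If $\psi\in L^2(0,T;H^1(\Omega))$, then
$\psi^h\in H^1(Q)$.

Finally, call a subset of $\R^{N+1}$ \emph{polar} if it has zero $H^1$-capacity. A Radon
measure that is the divergence of an $L^2$ field does not charge polar sets
(cf.\ \cite{BGO}). Extending the field $(v,vV-\nabla r)$ by zero, we see that this applies
whenever $\LL(v,r)$ is represented on $\T_0$ by a Radon measure on $(0,T)\times\oO$.
Functions in $H^1(Q)$ are identified with their quasi-continuous representatives on
$\overline Q$. A sequence converging in $H^1(Q)$ has a subsequence converging outside a
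polar set. Hence identities involving such measures extend, by dominated convergence,
from Lipschitz test functions to their bounded limits in $H^1(Q)$.

\section{$L^1$-Comparison principle}\label{scomp}

\begin{theorem}\label{main}
Assume \eqref{HV}, and let $\beta$ be piecewise regular.
\begin{enumerate}
\item If \eqref{U} holds, then the $L^1$-comparison principle holds for \eqref{pde}.
\item Assume that $0$ is interior to $\beta(0)$, as for the Hele-Shaw and Stefan graphs.
Then the $L^1$-comparison principle is equivalent to \eqref{U}. If $c$ depends only on
$t$, both are also equivalent to the uniqueness of $u$ for all data, and to the
uniqueness of $u$ for the data $f=0$, $u_0=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\beta$ be piecewise regular and $V\in L^2(Q)^N$. The $L^1$-comparison principle
holds in each of the following cases.
\begin{enumerate}
\item $V\in L^1(0,T;BV_{loc}(\Omega))^N$ satisfies \eqref{HV},
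$\nabla\cdot V\in L^1(Q)$, and
\begin{equation}\label{out}
\liminf_{h\to0}\frac1h\int_0^T\!\!\int_{[d<h]}(V\cdot\nabla d)^+=0.
\end{equation}
\item $V$ is divergence-free and vanishes outside a compact subset of $\Omega$, and either
$\operatorname{curl}V\in L^1(Q)$, or for a.e.\ $x$ the problem $X'=V(t,X)$, $X(0)=x$ has
at most one solution on $[0,T]$.
\item $V$ belongs to a certain dense $G_\delta$ subset of the closure in $L^2(Q)^N$ of the
smooth, compactly supported, divergence-free fields.
\end{enumerate}
Moreover, let $N=2$ and $V=\nabla^\perp\Psi$, with $\Psi=\Psi(x)$ Lipschitz and compactly
supported in $\Omega$. Then uniqueness of $u$ holds for the Hele-Shaw flow if and only if
$\Psi$ has the weak Sard property of \cite{ABC}.
\end{corollary}

To prove the theorem, we cut $\beta$ into arcs and split each solution accordingly. Each
piece solves an equation with a measure source, and on a vertical arc this is the
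continuity equation. The first lemma handles that case. It is the only place where
\eqref{U} enters.

\begin{lemma}\label{ldual}
Assume \eqref{HV} and \eqref{U}, and let $y\in L^\infty(Q)$. There are
$\phi_n\in\T_D$ with $0\le\phi_n\le1$ and $\phi_n\to\chi_{[y>0]}$ in $L^1(Q)$, such that
\begin{equation}\label{dual}
\langle\LL(y^+,0),\zeta\rangle\le\liminf_{n\to\infty}\,\langle\LL(y,0),\zeta\phi_n\rangle
\qquad\text{for any }0\le\zeta\in\T.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=\chi_{[y>0]}$. If $w\in L^\infty(Q)$ is orthogonal to all the functions
$\dot\varphi-(c+n)\varphi$ with $\varphi\in\T_D$, then \eqref{U} applies to $e^{nt}w$,
so $w=0$. These functions are therefore dense in $L^1(Q)$, and there is
$\varphi_n\in\T_D$ with
\[
\dot\varphi_n=(c+n)(\varphi_n-g)+r_n,\qquad\|r_n\|_1\le1/n.
\]
Let $a\in\T_D$ and $\xi=|\varphi_n-a|$. By \eqref{HV} we have
$\iint\dot\xi\le\iint c\,\xi$. On the other hand,
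\[
\dot\xi\ge(c+n)\,\xi-(c+n)|g-a|-|r_n|-|\dot a|\qquad\text{a.e. in }Q.
\]
Hence $\limsup_n\|\varphi_n-a\|_1\le\|g-a\|_1$. Since $\T_D$ is dense in $L^1(Q)$, we get
$\varphi_n\to g$ in $L^1(Q)$.

Set $\phi_n=\min(\varphi_n^+,1)$, which also tends to $g$. Outside $[0<\varphi_n<1]$ we
have $\dot\phi_n=0$ a.e. Inside this set $y\,(\varphi_n-g)\le0$. Thus
$y\,\dot\phi_n\le\|y\|_\infty|r_n|$ a.e.\ in $Q$, and
\[
\langle\LL(y,0),\zeta\phi_n\rangle\ge-\iint_Qy\,\phi_n\,\dot\zeta
-\|\zeta\|_\infty\|y\|_\infty\|r_n\|_1.
\]
Letting $n\to\infty$ gives \eqref{dual}.
\end{proof}

The next two lemmas produce the measures. They hold for an arbitrary graph.

\begin{lemma}\label{lchain}
Assume \eqref{HV} and let $(u,p)$ be a weak solution. Consider one of the cases
\[
\begin{array}{llll}
s\ge0,\ &k=\ob(s),\ &G_\eps=H_\eps(\cdot-s),&\chi=\chi_{[p>s]};\\[2pt]
s>0,&k=\ub(s),&G_\eps=H_\eps(\cdot-s+\eps),\ &\chi=\chi_{[p\ge s]}.
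\end{array}
\]
Then, for any $0\le\zeta\in\T$,
\begin{multline}\label{chain}
\big\langle\LL\big((u-k)^+,(p-s)^+\big),\zeta\big\rangle
+\limsup_{\eps\to0}\iint_Q\zeta\,G_\eps'(p)|\nabla p|^2\\
\le\iint_Q\chi\,(f+kc)\,\zeta+\int_\Omega(u_0-k)^+\zeta(0).
\end{multline}
\end{lemma}

\begin{proof}
Take $\eps$ so small that $G_\eps(0)=0$, and define
\[
\eta_\eps(r)=\int_k^rG_\eps(\beta^{-1}(z))\,dz,\qquad
B_\eps(r)=\int_{-\infty}^r\ob(z)\,G_\eps'(z)\,dz.
\]
By monotonicity, $\eta_\eps(r)-\eta_\eps(u)\ge G_\eps(p)(r-u)$ for any $r$ in the closure
of the range of $\beta$. By density, $(\zeta G_\eps(p))^h$ is an admissible test function
in \eqref{weak}. If we set $u=u_0$ for $t<0$, the time derivative and the initial term
together contribute
\[
\iint_Q\frac{u(t)-u(t-h)}h\,\zeta\,G_\eps(p)
\ge\iint_Q\frac{\eta_\eps(u(t))-\eta_\eps(u(t-h))}h\,\zeta.
\]
Since $\nabla p=0$ a.e.\ where $p$ is a jump point of $\beta$, we have
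$u\nabla G_\eps(p)=\nabla B_\eps(p)$. Therefore
\[
uV\cdot\nabla(\zeta G_\eps(p))
=V\cdot\nabla(\zeta B_\eps(p))+\big(uG_\eps(p)-B_\eps(p)\big)V\cdot\nabla\zeta.
\]
We let $h\to0$ and apply \eqref{HV} to $\zeta B_\eps(p)\ge0$. This gives
\begin{multline}\label{chaineps}
\iint_Q\Big\{-\eta_\eps(u)\,\partial_t\zeta
+\Big(G_\eps(p)\nabla p-\big(uG_\eps(p)-B_\eps(p)\big)V\Big)\cdot\nabla\zeta
+\zeta\,G_\eps'(p)|\nabla p|^2\Big\}\\
\le\iint_Q\big(fG_\eps(p)+cB_\eps(p)\big)\zeta+\int_\Omega\eta_\eps(u_0)\,\zeta(0).
\end{multline}
As $\eps\to0$, we have $G_\eps(p)\to\chi$ and $\eta_\eps(r)\to(r-k)^+$. Also
$B_\eps-kG_\eps\to0$ uniformly, because $k$ is the limit of $\beta$ at $s$ from the side
where $G_\eps'\ne0$. Since $\chi\,(u-k)=(u-k)^+$ and $\chi\nabla p=\nabla(p-s)^+$, we
obtain \eqref{chain}.
\end{proof}

An \emph{arc} $\gamma$ is a closed connected subset of $\beta$. We call it
\emph{admissible} if $\gamma=\{0\}\times\beta(0)$, or if it lies on one side of this
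segment and none of its endpoints is interior to a vertical segment of $\beta$. Let $I$
and $J$ be the closures of the projections of $\gamma$ on the $s$-axis and on the
$k$-axis. Let $\pi_I$ and $\pi_J$ be the nearest point maps onto these intervals. We set
\[
p^\gamma=\pi_I(p)-\pi_I(0),\qquad u^\gamma=\pi_J(u)-\pi_J(0).
\]
Since $\beta$ is totally ordered, $(\pi_I(p),\pi_J(u))\in\gamma$ whenever $u\in\beta(p)$.

\begin{lemma}\label{larc}
Assume \eqref{HV}. Let $(u,p)$ be a weak solution and $\gamma$ an admissible arc. There
is a Radon measure $\mu^\gamma$ on $[0,T)\times\oO$, which charges neither $\{t=0\}$, nor
$\Sigma_D$, nor polar sets, such that
\begin{equation}\label{arc}
\langle\LL(u^\gamma,p^\gamma),\varphi\rangle=\int\varphi\,d\mu^\gamma
+\int_\Omega u_0^\gamma\,\varphi(0)\qquad\text{for any }\varphi\in\T_D.
\end{equation}
\end{lemma}

\begin{proof}
Let $(s,k)$ be as in Lemma \ref{lchain}. By \eqref{chain} and the Riesz theorem, the
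functional
\[
\zeta\in\T\longmapsto\big\langle\LL\big((u-k)^+,(p-s)^+\big),\zeta\big\rangle
-\int_\Omega(u_0-k)^+\zeta(0)
\]
is a Radon measure $\mu$, bounded above by an integrable function. Taking
$\zeta=\xi(x)(1-t/h)^+$ with $\xi\ge0$, we find
\[
\int_{\{t=0\}}\xi\,d\mu=\lim_{h\to0}\frac1h\int_0^h\!\!\int_\Omega\xi\,(u-k)^+
-\int_\Omega\xi\,(u_0-k)^+.
\]
The right side is nonnegative by convexity, since $\frac1h\int_0^hu\rightharpoonup u_0$.
So $\mu$ does not charge $\{t=0\}$. As recalled above, it does not charge polar sets.

The same conclusions hold on the negative side of the graph, because $(-u,-p)$ solves the
problem with the reflected graph. Now $(u^\gamma,p^\gamma)$ is a linear combination of at
most two such truncated couples and, if $\gamma=\{0\}\times\beta(0)$, of $(u,p)$ itself.
We take the corresponding combination of the measures and of $f$, and discard its part on
$\Sigma_D$.
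\end{proof}

The next lemma says that a nonnegative quantity is not produced on a set where it
vanishes. It matters here that $\psi^h$ is a \emph{forward} average.

\begin{lemma}\label{lloc}
Let $0\le v\in L^\infty(Q)$ and $r\in L^2(0,T;H^1(\Omega))$. Assume that $\LL(v,r)$ is
represented on $\T_0$ by a Radon measure $\lambda$. Let $\psi\in L^2(0,T;H^1(\Omega))$
satisfy $0\le\psi\le1$ and $v\psi=r\psi=0$ a.e. Then
\[
\limsup_{h\to0}\int\zeta\,\psi^h\,d\lambda\le0\qquad\text{for any }0\le\zeta\in\T_0.
\]
\end{lemma}

\begin{proof}
Since $\zeta\psi^h-(\zeta\psi)^h\to0$ uniformly, it is enough to consider
$(\zeta\psi)^h$. Using $v\psi=0$, we get for small $h$
\[
\int(\zeta\psi)^h\,d\lambda=-\frac1h\iint_Qv(t)\,(\zeta\psi)(t+h)
+\iint_Q(\nabla r-vV)\cdot\nabla(\zeta\psi)^h.
\]
The first term is nonpositive. The second tends to
$\iint(\nabla r-vV)\cdot\nabla(\zeta\psi)$. This integral is zero, because
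$\nabla r-vV=0$ a.e.\ on $[\psi>0]$ and $\nabla(\zeta\psi)=0$ a.e.\ on $[\psi=0]$.
\end{proof}

\begin{proposition}[Kato's inequality up to the boundary]\label{pkato}
Assume \eqref{HV} and \eqref{U}, and let $\beta$ be piecewise regular. If $(u_1,p_1)$ and
$(u_2,p_2)$ are weak solutions and $\kappa=\chi_{[u_1+p_1>u_2+p_2]}$, then
\begin{equation}\label{kato}
\big\langle\LL\big((u_1-u_2)^+,(p_1-p_2)^+\big),\zeta\big\rangle
\le\iint_Q\kappa\,(f_1-f_2)\,\zeta\qquad\text{for any }0\le\zeta\in\T_0.
\end{equation}
\end{proposition}

\begin{proof}
Cut $\beta$ into finitely many admissible arcs $\gamma_j$, each of which is horizontal,
oblique, or a maximal vertical segment. Set
\[
w_j=u_1^{\gamma_j}-u_2^{\gamma_j},\qquad q_j=p_1^{\gamma_j}-p_2^{\gamma_j},\qquad
\sigma_j=\mu_1^{\gamma_j}-\mu_2^{\gamma_j},
\]
and define on $\T_0$
\[
\lambda_j=\LL(w_j^+,q_j^+),\qquad\lambda_j'=\LL(w_j^-,q_j^-).
\]
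Exchanging the two solutions exchanges $\lambda_j$ and $\lambda_j'$. As $\beta$ is totally
ordered, all the $w_j$ and $q_j$ are nonnegative where $\kappa=1$ and nonpositive where
$\kappa=0$. Moreover $\sum_jw_j=u_1-u_2$ and $\sum_jq_j=p_1-p_2$. Hence the left side of
\eqref{kato} is $\langle\lambda,\zeta\rangle$, with $\lambda:=\sum_j\lambda_j$.

\smallskip\noindent
\emph{Step 1: $\lambda_j\le\sigma_j^+$ and $\lambda_j'\le\sigma_j^-$.}
Let $0\le\zeta\in\T_0$. If $\gamma_j$ is vertical, then $q_j=0$. Lemma \ref{ldual} with
$y=w_j$, together with \eqref{arc}, gives
\begin{equation}\label{vert}
\langle\lambda_j,\zeta\rangle\le\liminf_{n\to\infty}\int\zeta\,\phi_n\,d\sigma_j.
\end{equation}
If $\gamma_j$ is horizontal, put $\psi_\eps=H_\eps(q_j)$. If it is oblique, put
$\psi_\eps=H_\eps(w_j)$. In both cases $\psi_\eps\in L^2(0,T;H^1_D)$, so
$(\zeta\psi_\eps)^h$ may be used in \eqref{arc}. We claim that
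\begin{equation}\label{nonvert}
\langle\lambda_j,\zeta\rangle\le\liminf_{\eps\to0}\,\liminf_{h\to0}
\int\zeta\,\psi_\eps^h\,d\sigma_j.
\end{equation}
In the horizontal case $w_j=0$, and the inner limit is
\[
\iint_Q\nabla q_j\cdot\nabla(\zeta\psi_\eps)\ge\iint_Q\psi_\eps\nabla q_j\cdot\nabla\zeta,
\]
which gives the claim. In the oblique case, let $\eta(r)=\int_0^rH_\eps$. The convexity
argument of Lemma \ref{lchain} bounds the inner limit from below by
\[
\iint_Q\Big\{-\eta(w_j)\,\partial_t\zeta+\psi_\eps(\nabla q_j-w_jV)\cdot\nabla\zeta
+\zeta\,(\nabla q_j-w_jV)\cdot\nabla\psi_\eps\Big\}.
\]
The first two terms tend to $\langle\lambda_j,\zeta\rangle$, since $[w_j>0]=[q_j>0]$.
For the third, put $v_i=\pi_J(u_i)$, so that $w_j=v_1-v_2$ and
$q_j=\Phi(v_1)-\Phi(v_2)$. Then
\[
\big|\nabla q_j-w_jV-\Phi'(v_1)\nabla w_j\big|\le C|w_j|\,(|\nabla v_2|+|V|).
\]
By Young's inequality,
$(\nabla q_j-w_jV)\cdot\nabla\psi_\eps\ge-C\eps\,(|\nabla v_2|+|V|)^2$. This proves
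\eqref{nonvert}.

Since $\phi_n$ and $\psi_\eps^h$ take values in $[0,1]$, we obtain
$\lambda_j\le\sigma_j^+$, and by symmetry $\lambda_j'\le\sigma_j^-$. In particular
$\lambda_j$ and $\lambda_j'$ are Radon measures on $(0,T)\times\oO$, and they are
nonpositive on $\Sigma_D$.

\smallskip\noindent
\emph{Step 2: the weights $\theta_j$.}
Let $m$ be the sum of Lebesgue measure and of all the measures $|\sigma_j|$,
$|\lambda_j|$, $|\lambda_j'|$. All the following limit points are taken in the weak$^*$
topology of $L^\infty(m)$. If $\gamma_j$ is vertical, let $\theta_j$ be a limit point of
$\phi_n$. Otherwise, take a limit point of $\psi_\eps^h$ as $h\to0$, and let $\theta_j$ be
a limit point of these functions as $\eps\to0$. By \eqref{vert} and \eqref{nonvert},
\begin{equation}\label{theta}
0\le\theta_j\le1,\qquad\lambda_j\le\theta_j\sigma_j,\qquad
\theta_j=0\ \text{ Lebesgue-a.e. on }[u_1+p_1\le u_2+p_2].
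\end{equation}

\smallskip\noindent
\emph{Step 3: the measures $\lambda_j^+$ and $(\lambda_l')^+$ are mutually singular for
all $j$ and $l$.}
Suppose first that $\gamma_j$ is not vertical. Where $\psi_\eps>0$ we have $\kappa=1$,
hence $w_l^-=q_l^-=0$. So Lemma \ref{lloc} gives $\theta_j\lambda_l'\le0$. Thus
$(\lambda_l')^+$ is concentrated on $[\theta_j=0]$. By \eqref{theta}, $\lambda_j^+$ is
concentrated on $[\theta_j>0]$. The case where $\gamma_l$ is not vertical follows by
exchanging the solutions. The case $j=l$ follows from Step 1.

There remains the case of two vertical arcs, located at $s_j\ne s_l$. Exchanging the
solutions and the indices if necessary, we may assume $s_j>s_l$. Then $w_j>0$ implies
$p_1\ge s_j$, and $w_l<0$ implies $p_1\le s_l$. So the function
$\psi=H_{s_j-s_l}(p_1-s_l)$ satisfies $w_j^+(1-\psi)=0$ and $w_l^-\psi=0$. If $\theta$ is
a limit point of $\psi^h$, Lemma \ref{lloc} gives
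\[
(1-\theta)\lambda_j\le0,\qquad\theta\lambda_l'\le0.
\]
Hence $\lambda_j^+$ is concentrated on $[\theta=1]$ and $(\lambda_l')^+$ on $[\theta=0]$.

\smallskip\noindent
\emph{Step 4: conclusion.}
Put $\lambda'=\sum_j\lambda_j'$. By Step 3, $\lambda^+$ and $(\lambda')^+$ are mutually
singular. On $\Sigma_D$ we have $\lambda\le0$. Outside $\Sigma_D$, the equations give
\[
\lambda=\lambda'+(f_1-f_2).
\]
Therefore $\lambda^+\le(f_1-f_2)^+$, and the singular part of $\lambda$ is nonpositive.
By \eqref{theta}, the Lebesgue density of $\lambda$ is nonpositive a.e.\ on $[\kappa=0]$.
By symmetry, that of $\lambda'$ is nonpositive a.e.\ on $[\kappa=1]$, so there the density
of $\lambda$ is at most $f_1-f_2$. This is \eqref{kato}.
\end{proof}

\begin{remark}
The local inequality displayed in the arXiv version of \cite[Proposition 2]{Ig} has
$p_1^++p_2^-$ in place of $(p_1-p_2)^+$. That form cannot hold in general: for two equal
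solutions it would make $|p|$ subharmonic. We do not use it, and the comparison theorem
of \cite{Ig} follows from Corollary \ref{cor}\,(1).
\end{remark}

It remains to reach the initial time. Here again the graph is arbitrary.

\begin{lemma}\label{linit}
Under \eqref{HV} and \eqref{U}, every weak solution satisfies
$\frac1h\int_0^h\|u(t)-u_0\|_2^2\,dt\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
We claim that, for any $k\ge0$,
\begin{equation}\label{init}
\limsup_{h\to0}\frac1h\int_0^h\!\!\int_\Omega(u-k)^+\le\int_\Omega(u_0-k)^+.
\end{equation}
We may assume that $k\in\beta(s)$ for some $s\ge0$, since otherwise the left side
vanishes. Let $\zeta=(1-t/h)^+$. If $k=\ob(s)$, the claim follows from \eqref{chain}.

If $k<\ob(s)$, let $\gamma=\{s\}\times\beta(s)$ and $y=\pi_{\beta(s)}(u)-k$, and define
$y_0$ in the same way from $u_0$. Then $y=u^\gamma-k'$ with $0\le k'\le k$. By \eqref{arc}
and \eqref{HV}, for any $0\le\varphi\in\T_D$,
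\[
\langle\LL(y,0),\varphi\rangle\le\int\varphi\,d\mu^\gamma+k\iint_Qc\,\varphi
+\int_\Omega y_0\,\varphi(0).
\]
Lemma \ref{ldual} then gives
\[
\frac1h\int_0^h\!\!\int_\Omega y^+\le\int_\Omega y_0^+
+|\mu^\gamma|\big((0,h)\times\oO\big)+k\int_0^h\!\!\int_\Omega c.
\]
Since $(u-k)^+=y^++(u-\ob(s))^+$, the claim follows.

We integrate \eqref{init} with respect to $k$, and do the same for $-u$. This gives
$\limsup_h\frac1h\int_0^h\|u\|_2^2\le\|u_0\|_2^2$. Together with
$\frac1h\int_0^hu\rightharpoonup u_0$, it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\kappa$ of Proposition \ref{pkato} belongs to $\sign^+(u_1-u_2)$. Taking
$\zeta=\zeta(t)$ in \eqref{kato} and using Lemma \ref{linit}, we get \eqref{comp}. This
proves (1).

For (2), let $w\in L^\infty(Q)$ satisfy the equation in \eqref{U}. For small $\eps>0$, the
couple $(\eps w,0)$ is a weak solution of \eqref{pde} with $u_0=0$ and $f=-\eps cw$.
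Comparing it with the zero solution, we obtain
\[
\int_\Omega w^+(t)\le-\int_0^t\!\!\int_\Omega c\,w^+\le0.
\]
The same applies to $-w$. So the comparison principle implies \eqref{U}. If $c=c(t)$, then
$(\eps\exp(\int_0^tc)\,w,0)$ is a weak solution with zero data. In that case uniqueness
for zero data already implies \eqref{U}. The remaining implications are clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check \eqref{U}. In case (1), extend $w$ by zero to negative times. Ambrosio's theorem
\cite{Am} states that bounded solutions of $\partial_tw+V\cdot\nabla w=g\in L^1_{loc}$ are
renormalized if $V\in L^1(BV_{loc})$ has locally integrable divergence. It yields
$\partial_t|w|+\nabla\cdot(|w|V)=-c|w|$ in $(-\infty,T)\times\Omega$. Testing with
$\min(d/h,1)$ and using \eqref{out}, we get $w=0$.

In the other cases \eqref{HV} holds with $c=0$. For compactly supported $V$, condition
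\eqref{U} is the uniqueness of bounded solutions in $\R^N$. If
$\operatorname{curl}V\in L^1$, then $\nabla V$ is a singular integral of an $L^1$
function, and this uniqueness is proved in \cite{CNSS}. If trajectories are unique for
a.e.\ starting point, the superposition principle (cf.\ \cite{AC}) shows that the
nonnegative solutions $\chi_\Omega$ and $\chi_\Omega+\eps w$ coincide. This proves (2).

For (3), let $(g_i)$ be dense in $L^1(Q)$. By the Hahn--Banach theorem, \eqref{U} holds if
and only if for all $i$ and $n$ there is $\varphi\in\T_D$ with
$\|\dot\varphi-g_i\|_1<1/n$. Each of these conditions is open with respect to
$V\in L^2(Q)^N$, and smooth compactly supported fields satisfy all of them.

Finally, by the main theorem of \cite{ABC}, bounded solutions of the continuity equation
driven by $\nabla^\perp\Psi$ are unique if and only if $\Psi$ has the weak Sard property.
The last assertion follows from Theorem \ref{main}\,(2).
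\end{proof}

\section{Arbitrary maximal monotone graphs}\label{sgen}

In this section $\partial\Omega$ is of class $C^3$. We assume that the relative boundary
$\Gamma_0$ of $\Gamma_D$ in $\partial\Omega$ has zero $H^1$-capacity in $\R^N$. This is
the case if $\Gamma_0$ is empty or has finite $\mathcal H^{N-2}$ measure.

\begin{theorem}\label{general}
Let $V\in L^2(Q)^N\cap L^1(0,T;BV(\Omega))^N$ satisfy $\nabla\cdot V\in L^1(Q)$ and
\[
V\cdot\nu\ge0\ \text{ on }(0,T)\times\Gamma_D,\qquad
V\cdot\nu=0\ \text{ on }(0,T)\times\Gamma_N.
\]
Then the $L^1$-comparison principle holds for every maximal monotone graph $\beta$ with
$0\in\beta(0)$.
\end{theorem}

Under these assumptions,
\begin{equation}\label{green}
\iint_QV\cdot\nabla\xi=-\iint_Q\xi\,\nabla\cdot V
\qquad\text{for any }\xi\in L^2(0,T;H^1_D)\cap L^\infty(Q).
\end{equation}
So \eqref{HV} holds with $c=(\nabla\cdot V)^-$. The trace theorem in $BV$ shows that the
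quantity in \eqref{out} tends to $0$. Hence \eqref{U} holds too, as we saw in the proof of
Corollary \ref{cor}.

We first show that every weak solution is an entropy solution. Let $E$ be the countable
set of jump points of $\beta$.

\begin{lemma}\label{lent}
Let $(u,p)$ be a weak solution, $k\in\beta(s)$ and $0\le\zeta\in\T_D\cap\T_0$. For either
choice of sign,
\begin{multline}\label{ent}
\big\langle\LL\big((u-k)^\pm,(p-s)^\pm\big),\zeta\big\rangle
+\chi_{[s\notin E]}\limsup_{\eps\to0}\iint_Q\zeta\,H_\eps'(\pm(p-s))\,|\nabla p|^2\\
\le\pm\iint_{[\pm(u+p-k-s)>0]}(f-k\,\nabla\cdot V)\,\zeta.
\end{multline}
The integrals under the $\limsup$ are bounded by $C\|\zeta\|_{W^{1,\infty}}$, uniformly in
$\eps$ and $s$.
\end{lemma}

\begin{proof}
By reflection of the graph, it is enough to treat the sign $+$. In the proof of Lemma
\ref{lchain}, the restrictions on $s$ served only to respect the Dirichlet condition and
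to apply \eqref{HV}. Here $\zeta$ vanishes on $\Sigma_D$ and we have \eqref{green}. So
\eqref{chain} and \eqref{chaineps} hold for every $s\in\R$, with $-\nabla\cdot V$ in place
of $c$. This gives the uniform bound, and it gives \eqref{ent} when $k=\ob(s)$.

Now let $a:=\ub(s)\le k<b:=\ob(s)$. By \eqref{chain} there are nonnegative Radon measures
$m_a$ and $m_b$ on $(0,T)\times(\oO\setminus\Gamma_D)$ such that, on this set,
\begin{align*}
\LL\big((u-a)^+,(p-s)^+\big)&=\chi_{[p\ge s]}(f-a\nabla\cdot V)-m_a,\\
\LL\big((u-b)^+,(p-s)^+\big)&=\chi_{[p>s]}(f-b\nabla\cdot V)-m_b.
\end{align*}
The function $y=(u-a)^+-(u-b)^++a-k$ therefore satisfies $\LL(y,0)\le g+m_b$, where
\[
g=\chi_{[p\ge s]}(f-a\nabla\cdot V)-\chi_{[p>s]}(f-b\nabla\cdot V)+(a-k)\nabla\cdot V.
\]
We have $[y>0]=[u>k]=[u+p>k+s]$, and this set lies between $[p>s]$ and $[p\ge s]$. So
Lemma \ref{ldual} gives
\[
\LL(y^+,0)\le\chi_{[u>k]}\,g+m_b
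=\chi_{[u>k]}(f-k\nabla\cdot V)-\chi_{[p>s]}(f-b\nabla\cdot V)+m_b.
\]
We add the equation for $(u-b)^+$ and use $y^++(u-b)^+=(u-k)^+$. The measure $m_b$
cancels. We obtain \eqref{ent} for $\zeta$ vanishing near $\Sigma_D$, and then in general
by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $w=u_1-u_2$, $q=p_1-p_2$ and
\begin{equation}\label{kappa}
\kappa=\chi_{[w+q>0]}+\chi_{[w+q=0]}\,\chi_{[f_1>f_2]}\in\sign^+(w).
\end{equation}
By Lemma \ref{linit}, it suffices to prove \eqref{kato} with this $\kappa$, for smooth
$\zeta$.

\smallskip\noindent
\emph{Interior points.} If $\zeta$ is supported in $Q$, this follows from Lemma \ref{lent}
and from Lemma \ref{ldouble} in the Appendix.

\smallskip\noindent
\emph{The walls.} Near a point of $\Gamma_N$ we use normal coordinates $X(x',x_N)$, in
which $x_N=d$. The map $X$ is a $C^2$ diffeomorphism defined on a half ball. We keep the
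names $u_i$, $p_i$, $f_i$ for the functions composed with $X$, and set
\begin{gather*}
\rho=|\det DX|,\qquad A=(DX^{\top}DX)^{-1},\qquad W=DX^{-1}\,V\circ X,\\
F_i=f_i+(A\nabla p_i-u_iW)\cdot\nabla\log\rho.
\end{gather*}
We have $(\nabla\cdot V)\circ X=\nabla\cdot W+W\cdot\nabla\log\rho$. Applying \eqref{ent}
to $\zeta/\rho$, we obtain the same inequalities in the half ball, up to its flat side,
with diffusion matrix $A$, drift $W$ and sources $F_i$.

Extend $W_N$ oddly, and all the other functions evenly, across $\{x_N=0\}$. Since
$A_{iN}=0$ for $i<N$, the inequalities hold in the whole ball: it suffices to apply them
to $\zeta(t,x',x_N)+\zeta(t,x',-x_N)$. The extended matrix is Lipschitz. The extended
drift is in $L^1(0,T;BV)$, and its divergence is integrable because $W_N$ has zero trace.
So Lemma \ref{ldouble} applies.

We use it with even test functions of the form $\rho\,\zeta$. We have $F_1-F_2=f_1-f_2$
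a.e.\ on $[w+q=0]$, and
\[
\kappa(F_1-F_2)=\kappa(f_1-f_2)+(A\nabla q^+-w^+W)\cdot\nabla\log\rho.
\]
This gives \eqref{kato} near the chosen point. By a partition of unity and by density,
\eqref{kato} holds for any $0\le\zeta\in\T_D\cap\T_0$.

\smallskip\noindent
\emph{The exits.} Let $0\le\zeta\in\T_0$ be smooth and vanish near $(0,T)\times\Gamma_0$.
Put $d_D=\operatorname{dist}(\cdot,\Gamma_D)$ and
$S_h=[d_D<h]\cap\operatorname{supp}\zeta$. For small $h$ we have $d_D=d\in C^2$ on $S_h$.
We test with $\zeta\min(d_D/h,1)$. The term containing the derivative of the cutoff is
\[
\frac1h\iint_{S_h}\zeta\,(\nabla q^+-w^+V)\cdot\nabla d
\ \ge\ -\frac1h\iint_{S_h}q^+\,|\nabla\cdot(\zeta\nabla d)|
-\frac Ch\iint_{S_h}(V\cdot\nabla d)^+.
\]
Here we integrated by parts and dropped the nonnegative term on $[d=h]$. Both terms on the
right tend to $0$, because $q^+$ has zero trace on $\Gamma_D$ and $V\cdot\nu\ge0$ there.
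So \eqref{kato} holds for $\zeta$.

Finally, since $\Gamma_0$ has zero capacity, there are smooth functions
$0\le\omega_n\le1$ that vanish near $\Gamma_0$ and tend to $1$ in $H^1(\Omega)$. As
$\nabla q^+-w^+V\in L^2(Q)^N$, we can pass to the limit with the test functions
$\omega_n\zeta$, for any smooth $0\le\zeta\in\T_0$.
\end{proof}

\section{Existence for the evolution problem}\label{sex}

Existence for the Hele-Shaw flow is standard and needs no condition on the divergence. We
include the short argument, since together with Theorem \ref{main} it shows that the
solution does not depend on the way the drift is approximated.

\begin{proposition}
Let $\beta=\sign$, $\mathcal H^{N-1}(\Gamma_D)>0$, $V\in L^2(Q)^N$, $f\in L^2(Q)$ and
$|u_0|\le1$. Then \eqref{pde} has a weak solution $(u,p)$.

If \eqref{HV} and \eqref{U} hold, it is unique. In that case, let $V_n\to V$ in
$L^2(Q)^N$, $f_n\rightharpoonup f$ in $L^2(Q)$ and $u_{0n}\rightharpoonup u_0$ in
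$L^2(\Omega)$. Then any corresponding weak solutions converge to $(u,p)$ weakly in
$L^2(Q)\times L^2(0,T;H^1_D)$.
\end{proposition}

\begin{proof}
Let $\tau=T/n$. Let $V_i$ and $f_i$ be the means of $V$ and $f$ over
$(i\tau,(i+1)\tau)$. Given $|u_i|\le1$, let $p_{i+1}$ minimize on $H^1_D$ the convex
coercive functional
\[
p\longmapsto\int_\Omega\Big(|p|+\frac\tau2|\nabla p|^2-\tau u_iV_i\cdot\nabla p
-(u_i+\tau f_i)\,p\Big).
\]
The optimality condition provides $u_{i+1}\in\sign(p_{i+1})$ such that
\[
\int_\Omega\frac{u_{i+1}-u_i}\tau\,\xi+\int_\Omega(\nabla p_{i+1}-u_iV_i)\cdot\nabla\xi
=\int_\Omega f_i\,\xi\qquad\text{for any }\xi\in H^1_D.
\]
Since $(u_{i+1}-u_i)p_{i+1}\ge0$, we get $\|\nabla p_{i+1}\|_2\le\|V_i\|_2+C\|f_i\|_2$.
So the piecewise constant interpolants $p_\tau$ are bounded in $L^2(0,T;H^1_D)$. The
interpolants $u_\tau$ are bounded by $1$ and satisfy
\[
\|u_\tau(t)-u_\tau(t')\|_{(H^1_D)^*}\le C(|t-t'|+\tau)^{1/2}.
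\]
Along a subsequence, $p_\tau\rightharpoonup p$, and $u_\tau\to u$ weakly$^*$ in
$L^\infty(Q)$ and strongly in $L^2(0,T;(H^1_D)^*)$. The limit satisfies \eqref{weak}.
Moreover $\iint|p|\le\lim\iint u_\tau p_\tau=\iint up$, so $u\in\sign(p)$.

Uniqueness follows from Theorem \ref{main}. For the last assertion, test the equation for
$(u_n,p_n)$ with forward averages of truncations of $p_n$, as in Lemma \ref{lchain}. The
time term is nonnegative, and we get $\|\nabla p_n\|_2\le\|V_n\|_2+C\|f_n\|_2$. The same
compactness argument applies, and uniqueness identifies the limit.
\end{proof}

\section{Extension, comments and remarks}\label{sext}

\begin{enumerate}

\item \emph{The one-phase graph.} Suppose that $\beta(0)$ is any nontrivial interval, as
for $\beta=\sign^+$, and that \eqref{green} holds with $\nabla\cdot V\in L^1(Q)$. Then
\eqref{U} is still necessary for the comparison principle. It suffices to repeat the proof
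around the solution $(k,0)$, with $k$ interior to $\beta(0)$ and $f=k\nabla\cdot V$.

\item \emph{Signed solutions are needed in \eqref{U}.} Uniqueness of nonnegative solutions
of the continuity equation is not enough, even for the one-phase problem.

Take Depauw's example \cite{De} and cut off its stream function. This gives a bounded
divergence-free field $b(r,y)$ on $(0,1)\times\R^2$, compactly supported in a large disc
$\omega$ and of bounded variation away from $r=0$. It also gives a nonzero solution $z$ of
$\partial_rz+\nabla_y\cdot(zb)=0$ with $|z|\le1$ and $z(0)=0$. Let
$\Omega=(-1,1)\times\omega$, $\Gamma_D=\{x_1=1\}$, and
\[
V=0\ \text{ for }x_1<0,\qquad V=(1,b(x_1,y))\ \text{ for }x_1>0.
\]
Then \eqref{HV} holds with $c=0$. Nonnegative bounded solutions of the continuity equation
are unique. Indeed, no mass crosses $\{x_1=0\}$, so they vanish for $0<x_1<t$, and
\cite{Am} applies for $x_1>t$.

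Now take $u_0=\chi_{[x_1<0]}$ and $f=\frac12\chi_{[x_1<0]}$. For every $|\alpha|\le1$,
\[
p=\tfrac14\big(1-(1+x_1)^2\big)\chi_{[x_1<0]},\qquad
u=\chi_{[x_1<0]}+\tfrac12\big(1+\alpha z(x_1,y)\big)\chi_{[0<x_1<t]}
\]
is a nonnegative weak solution of the Hele-Shaw flow. The pressure pushes mass onto
trajectories that the drift alone never reaches.

\item \emph{Drifts that push against a wall.} Let $\Gamma\supset\Gamma_D$ be a closed part
of $\partial\Omega$. Assume \eqref{HV} and \eqref{U} with $\Gamma$ in place of $\Gamma_D$.
Assume also that $\iint V\cdot\nabla\xi\le\int_0^TC(t)\|\xi(t)\|_\infty\,dt$ for bounded
$0\le\xi\in L^2(0,T;H^1_D)$, with $C\in L^1(0,T)$. Then Theorem \ref{main}\,(1) remains
true. Indeed, the last bound is enough for Lemma \ref{larc}. Elsewhere \eqref{HV} is only
applied to the functions coming from Lemma \ref{ldual}, which now vanish on $\Gamma$.

\item \emph{Other diffusion operators.} For $\beta=\sign$, the proof of Theorem \ref{main}
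applies with $\nabla p$ replaced by a monotone Carath\'eodory field $a(t,x,\nabla p)$ such
that $|a(t,x,\xi)|\le C|\xi|$. One replaces $\nabla q_j^+$ by
$\chi_{[q_j>0]}\big(a(\nabla p_1^{\gamma_j})-a(\nabla p_2^{\gamma_j})\big)$. No continuity
in $(t,x)$ is needed, since the variables are never doubled.

\item \emph{What is not proved.} We do not know whether \eqref{U} alone is sufficient for
graphs that are not piecewise regular, such as the porous medium graph. For those we need
the assumptions of Theorem \ref{general}. We also do not treat unbounded densities, or
fields whose divergence has a negative singular part inside $\Omega$.

\end{enumerate}

\section{Appendix}

We prove the local inequality used in Section \ref{sgen}. The treatment of the diffusion
follows Carrillo \cite{Ca}; see \cite{CK} for variable coefficients. The treatment of the
drift follows Ambrosio \cite{Am}, with Alberti's choice of kernel (cf.\ \cite{AC}).

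Let $O$ be a ball. Let $A$ be a Lipschitz, symmetric, uniformly positive definite matrix
field on $O$. Let $W\in L^2((0,T)\times O)^N\cap L^1(0,T;BV(O))^N$ have integrable
divergence.

\begin{lemma}\label{ldouble}
For $i=1,2$, let $u_i\in\beta(p_i)$ be bounded, with $p_i\in L^2(0,T;H^1(O))$. Assume that
the conclusions of Lemma \ref{lent} hold in $(0,T)\times O$ for the operator
$\partial_tv-\nabla\cdot(A\nabla r)+\nabla\cdot(vW)$, with $A\nabla p_i\cdot\nabla p_i$,
$W$ and $F_i\in L^1$ in place of $|\nabla p|^2$, $V$ and $f$. Put $w=u_1-u_2$ and
$q=p_1-p_2$, and define $\kappa$ by \eqref{kappa} with $F_i$ in place of $f_i$. Then
\[
\Theta:=\partial_tw^+-\nabla\cdot(A\nabla q^+)+\nabla\cdot(w^+W)-\kappa\,(F_1-F_2)\le0
\quad\text{in }\mathcal D'((0,T)\times O).
\]
\end{lemma}

\begin{proof}
Functions with index $1$ are evaluated at $(t,x)$, and those with index $2$ at $(\tau,y)$.
This applies also to $W$ and to the Lipschitz matrix $S=A^{1/2}$. Put
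\[
U=(u_1-u_2)^+,\quad P=p_1-p_2,\quad\chi=\chi_{[u_1+p_1>u_2+p_2]},\quad a_i=S_i\nabla p_i.
\]
Fix $0\le\xi\in C_c^\infty((0,T)\times O)$ and a kernel $0\le\eta\in C_c^\infty(\R^N)$ of
integral one. With $\omega_{\delta'}$ a mollifier in time, let
\[
\zeta=\xi(t,x)\,\delta^{-N}\eta\Big(\frac{x-y}\delta\Big)\,\omega_{\delta'}(t-\tau).
\]
We choose $\delta'=\delta'(\delta)\le\delta$ so small that
$\sup_{|r|\le\delta'}\|W(\cdot+r,\cdot)-W\|_{L^1}=o(\delta)$. Integrals without a domain
are taken over all four variables.

Apply \eqref{ent} to $u_1$ with the sign $+$ and $(s,k)=(p_2,u_2)$. Apply it to $u_2$ with
the sign $-$ and $(s,k)=(p_1,u_1)$. We integrate in the remaining variables and add. By
the uniform bound and Fatou's lemma,
\begin{multline}\label{sum}
-\int U\,\big(\partial_t\zeta+\partial_\tau\zeta+W_1\cdot\nabla_x\zeta
+W_2\cdot\nabla_y\zeta\big)+\mathcal I\\
\le\int\chi\,\big(F_1-F_2+u_1\nabla\cdot W_2-u_2\nabla\cdot W_1\big)\,\zeta,
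\end{multline}
where
\begin{multline*}
\mathcal I=\int\chi_{[P>0]}\big(a_1\cdot S_1\nabla_x\zeta-a_2\cdot S_2\nabla_y\zeta\big)\\
+\limsup_{\eps\to0}\int\zeta\,H_\eps'(P)
\big(\chi_{[p_2\notin E]}|a_1|^2+\chi_{[p_1\notin E]}|a_2|^2\big).
\end{multline*}

\smallskip\noindent
\emph{The diffusion.} Since $a_i=0$ a.e.\ on $[p_i\in E]$, the last bracket is at least
$2\,a_1\cdot a_2$. Integrating by parts once in $y$ and once in $x$, we have
\[
2\int\zeta\,H_\eps'(P)\,a_1\cdot a_2
=\int H_\eps(P)\big(a_1\cdot\operatorname{div}_y(S_2\zeta)
-a_2\cdot\operatorname{div}_x(S_1\zeta)\big).
\]
With $K=S_1\nabla_x\zeta+\operatorname{div}_y(S_2\zeta)$, it follows that
\[
\mathcal I\ge\int\chi_{[P>0]}\,(a_1-a_2)\cdot K
-\int\zeta\,|a_2|\,|\operatorname{div}S_1-\operatorname{div}S_2|.
\]
The last term tends to $0$ with $\delta$, by continuity of translations in $L^2$. Since
$S$ is Lipschitz, $|K|\le C\delta^{-N}\omega_{\delta'}(t-\tau)\chi_{[|x-y|\le C\delta]}$.
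Moreover $\iint K\,d\tau\,dy=S_1\nabla\xi$. As the shift between $(\tau,y)$ and $(t,x)$
tends to zero, $\chi_{[P>0]}(a_1-a_2)$ tends to $S\nabla q^+$ in $L^1_{loc}$, because
$\nabla q=0$ a.e.\ on $[q=0]$. Hence
\[
\liminf_{\delta\to0}\mathcal I\ge\int_0^T\!\!\int_OA\nabla q^+\cdot\nabla\xi.
\]

\smallskip\noindent
\emph{The sources.} By continuity of translations in $L^1$, the upper limit of the right
side of \eqref{sum} is at most
\[
\int_0^T\!\!\int_O\big(\kappa\,(F_1-F_2)+w^+\nabla\cdot W\big)\,\xi.
\]

\smallskip\noindent
\emph{The drift.} By the choice of $\delta'$, we may replace $W(\tau,y)$ by $W(t,y)$ in the
first integral of \eqref{sum}. The part of it containing derivatives of $\xi$ tends to
$-\int_0^T\!\int_Ow^+(\partial_t\xi+W\cdot\nabla\xi)$. With $y=x-\delta z$, the other part
is
\[
R_\delta=-\int U\,\xi\,\omega_{\delta'}\,
\frac{W(t,x)-W(t,x-\delta z)}\delta\cdot\nabla\eta(z)\,dz\,d\tau\,dx\,dt.
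\]
Decompose the spatial derivative as $D_xW=\nabla W\,dt\,dx+M\,|D^sW|$. The difference
quotient is the mean, over $r\in(0,1)$, of the translates by $r\delta z$ of the measure
$(D_xW)z$. The contribution of $\nabla W$ to this mean tends to $(\nabla W)z$ in
$L^1_{loc}$, and $\int(\nabla W)z\cdot\nabla\eta(z)\,dz=-\nabla\cdot W$. We bound the
contribution of the singular part by its total variation. This gives
\[
\liminf_{\delta\to0}R_\delta\ge\int_0^T\!\!\int_Ow^+\xi\,\nabla\cdot W
-C_0\int_{(0,T)\times O}\xi\,\Lambda(M,\eta)\,d|D^sW|,
\]
where $C_0=\|u_1\|_\infty+\|u_2\|_\infty$ and
$\Lambda(M,\eta)=\int_{\R^N}|Mz\cdot\nabla\eta(z)|\,dz$.

\smallskip\noindent
\emph{Conclusion.} The terms $w^+\nabla\cdot W$ cancel, and we obtain
$\Theta\le C_0\,\Lambda(M,\eta)\,|D^sW|$ for every kernel $\eta$. So $\Theta$ is a measure.
Letting $\eta$ run through a countable dense family, we get
\[
\Theta^+\le C_0\inf_\eta\Lambda(M,\eta)\,|D^sW|.
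\]
Since $\nabla\cdot W$ is integrable, $\operatorname{tr}M=0$ almost everywhere for
$|D^sW|$. For such a matrix and any kernel $\eta_0$, the kernel
$\eta(z)=\frac1L\int_0^L\eta_0(e^{-rM}z)\,dr$ satisfies
\[
Mz\cdot\nabla\eta(z)=\frac1L\big(\eta_0(z)-\eta_0(e^{-LM}z)\big).
\]
Thus $\Lambda(M,\eta)\le2/L$. The infimum is zero, and $\Theta\le0$.
\end{proof}

\end{document}
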